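# Classification of Three-Family Conformality Models for All Nonabelian Orbifolds

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine, for every finite nonabelian $\Gamma\subset SU(4)$ and every $N\ge2$, whether the gauge theory of $AdS_5\times S^5/\Gamma$ can be broken by its own scalars to exactly $SU(3)\times SU(2)\times U(1)$ with three chiral families. For $N\geq 3$ this is possible if and only if $-1\notin\Gamma$ and ${\bf 4}-{\bf 4}^*$ is not divisible by two. For $N=2$ the same criterion holds apart from two explicit families of embeddings. An earlier search through order 31 found only $D_4\times Z_3$, of order 24. The true minimal order is 16, and exactly twelve groups of order at most 31 give nonsupersymmetric models with $N=2$.

## I. Introduction

The standard model does not explain the weak scale, the number of families, or its own scalar sector. The conformality approach to these questions embeds it in the gauge theory of D3-branes at an orbifold [1,2]. One chooses a finite group $\Gamma\subset SU(4)$ and an integer $N$, and the gauge group, fermions and scalars are then fixed. It is therefore a definite question which choices contain the standard model.

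Frampton and Kephart [3] addressed it for the 45 nonabelian groups of order $g\le31$, mostly with $N=2$. They showed that a real or pseudoreal ${\bf 4}$ gives no chiral fermions, and then examined symmetry breaking model by model. They found one success, $D_4\times Z_3$, and attributed its uniqueness to the scarcity of suitable scalars. Later work on gauge coupling unification took that model as its starting point [4]. Abelian groups of small order were surveyed in [5]. Related supersymmetric models with unitary gauge groups, notably for $\Delta(27)$, appear in [6]. We know of no classification of the nonabelian case beyond [3].

Here we solve the problem for nonabelian groups of every order. The method is to regard a set of vacuum expectation values (VEVs) as a unitary representation of the scalar quiver. The dimension vectors of irreducible unitary representations were determined by Sergeichuk [7]. Lemma 1 below adapts the sufficiency half of his theorem to Hermitian adjoints. We also use Blichfeldt's lists of primitive groups in dimensions three and four [8].

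Our criterion of success is group theoretic, as in [3]. Any VEV of the prescribed scalars is allowed, and vectorlike fermions are disregarded. We do not minimize a potential. Nor do we claim conformal invariance, which fails at one loop and large $N$ for nonsupersymmetric orbifolds [9].

## II. Nonabelian Groups and Their Quivers

Let $V={\bf 4}$ be the defining representation of $\Gamma\subset SU(4)$, and let $W=\Lambda^2V={\bf 6}$. The irreducible representations $R_i$, of dimension $d_i$, are the *nodes*. We call them *singlets* if $d_i=1$ and *higher nodes* otherwise. A *twist* is a product with a singlet, and *complex* means not self-dual. The inner product of characters is $\langle\,,\rangle$, and $\Gamma'$ is the commutator subgroup.

The theory is as follows [1].

- The gauge group is $\prod_iSU(Nd_i)$.
- There are $\langle VR_i,R_j\rangle$ Weyl fermions in $(Nd_i,\overline{Nd_j})$.
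- The scalars form a graph $Q$ with $\langle WR_i,R_j\rangle$ edges between $i$ and $j$. An edge between distinct nodes is a complex bifundamental, and a loop is a Hermitian adjoint.

The theory is nonsupersymmetric when $V$ does not contain the trivial singlet.

We identify $x=\sum x_iR_i$ with its vector of multiplicities. Then $(Wx)_i$ is the sum of the entries of $x$ at the far ends of the edges at $i$. The regular representation $d=\sum d_iR_i$ satisfies $Wd=6d$. We write $\Sigma$ for the sum of all higher nodes, each taken once, and $H$ for the subgraph they span.

A set of VEVs is a collection of linear maps between the spaces $\mathbb C^{Nd_i}$. Together with their adjoints, these maps decompose into irreducible blocks. Let the inequivalent blocks have dimension vectors $M_a$ and multiplicities $m_a$, so that $\sum m_aM_a=Nd$. By Schur's lemma the stabilizer in $\prod U(Nd_i)$ is $\prod U(m_a)$. The unbroken gauge algebra is therefore $\bigoplus su(m_a)$, together with the charge assignments $y_a$ that are traceless at every node:
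$$\sum_a m_a\,y_a\,M_a=0 .\tag{1}$$
The net number of fermions in $(m_a,\overline{m_b})$ is $B(M_a,M_b)$, where
$$B(x,y)=\langle (V-V^*)\,x,\;y\rangle .\tag{2}$$
The form $B$ is antisymmetric, and $B(d,\cdot)=0$.

A **standard vacuum** is a set of VEVs whose unbroken algebra is exactly $su(3)\oplus su(2)\oplus u(1)$, with fermions forming three standard families plus a self-conjugate representation.

**Notation for doublets.** Suppose $V=E+F$, where $E$ is an irreducible doublet and $F$ may be reducible. Put $\Delta=\det E$ and $W'=EF$. Then $E^*=\bar\Delta E$ and $F^*=\Delta F$, so $W'$ is self-dual and
$$W=\Delta+\bar\Delta+W',\qquad V-V^*=(1-\Delta)(F-E^*).\tag{3}$$
Every node $i$ thus has two *$\Delta$-edges*, to $\Delta i$ and $\bar\Delta i$. Vectors fixed by $\Delta$ lie in the kernel of $B$.

Let $\Theta$ denote the group of singlets that fix $E$, and also their sum. Then $EE^*=\Theta+Y$, where $Y$ is an irreducible triplet, an irreducible doublet or zero according as $|\Theta|=1,2$ or $4$.

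## III. Mathematical Theorem

**Theorem.** *Let $\Gamma$ be a finite nonabelian subgroup of $SU(4)$, and let $N\ge2$. A standard vacuum exists if and only if the following conditions hold.*

*(i) $-1\notin\Gamma$.*

*(ii) Some irreducible representation has odd multiplicity in $V-V^*$.*

*(iii) If $N=2$, then $V$ has neither of the following forms:*

- *($\alpha$) $E+\chi+\psi$, with $E$ a self-dual irreducible doublet and $\chi,\psi$ singlets;*
- *($\beta$) $E+F$, with $F$ self-dual and $\Gamma$ acting on the doublet $E$ as the semidihedral group $SD_{16}$.*

**Corollary.** *The least order of a nonabelian group with a standard vacuum is 16. For $N=2$ and $g\le31$, exactly twelve nonabelian groups have a nonsupersymmetric embedding with a standard vacuum. They are listed in Section VI F.*

Condition (ii) sharpens the requirement of [3] that $V$ be complex. Necessity is proved in Section IV, and sufficiency in Sections V and VI.

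## IV. Chiral Fermions

In a standard vacuum one block $C$ has multiplicity 3, one block $L$ has multiplicity 2, and all others have multiplicity 1. Counting quark doublets gives
$$B(C,L)=\pm3,\qquad 3C+2L\le Nd .\tag{4}$$

**Necessity of (ii).** If (ii) fails, $B$ takes only even values.

**Necessity of (i).** Suppose $-1\in\Gamma$, and call a node even or odd according to the action of this element. Scalars join nodes of equal parity, so each block has a definite parity. Fermions join nodes of opposite parity, so $C$ and $L$ have opposite parities.

The even and odd parts of hypercharge satisfy (1) separately. There is only one unbroken $u(1)$, so one part vanishes. If it vanishes on the side of $L$, all colored fermions have the same absolute hypercharge. If it vanishes on the side of $C$, all weak doublets do. Neither is true of a standard family.

**Family ($\alpha$).** By (ii), $\Delta\ne1$. Since $\Delta E=E$, the subgroup $\ker\Delta$ has index two and acts diagonally on $V$. Every higher node is then a doublet induced from this abelian subgroup, and is fixed by $\Delta$. For $N=2$, (4) confines $C$ to higher nodes, so $B(C,L)=0$.

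**Family ($\beta$).** The group $SD_{16}$ has singlets $1,\epsilon,\Delta,\Delta\epsilon$ and doublets $E$, $E^*=\Delta E$ and $Y=\Delta Y$. Here $EE^*=1+\epsilon+Y$, and $\Delta=-1$ on the elements of order 8.

Since $F$ is self-dual with determinant $\Delta$, its image lies in $O(2)$. If $E(\gamma)$ has order 8, then $F(\gamma)$ is a reflection, and $\gamma^4$ acts on $(E,F)$ as $(-1,+1)$. The kernel of $E$ acts faithfully on $F$ by rotations, so by (i) it has odd order. It is centralized by $\ker\Delta$ and inverted by the other elements.

By Clifford's theorem, every node on which this kernel acts nontrivially is induced from $\ker\Delta$. So there are only four singlets, and $\Delta$ fixes all higher nodes except $E$ and $E^*$. From $V-V^*=E-E^*$ we obtain
$$B(x,y)=\pi(x)\rho(y)-\rho(x)\pi(y),\tag{5}$$
where $\pi(x)=x_E-x_{E^*}$ and $\rho(x)=x_\Delta+x_{\Delta\epsilon}-x_1-x_\epsilon$. For $N=2$, (4) gives $\rho(C)=0$, $|\pi(C)|\le1$ and $|\rho(L)|\le2$. Hence $|B(C,L)|\le2$.

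## V. The Scalar Sector

Call a nonzero vector $x\ge0$ **good** if

(a) its support is connected in $Q$;

(b) $(Wx)_i\ge x_i$ whenever $x_i\ge2$;

(c) some entry equals 1, or some inequality in (b) is strict.

**Lemma 1** (cf. [7]). *A good vector is the dimension vector of an irreducible block.*

*Proof.* Choose generic VEVs on the support, and let $X$ be a Hermitian operator that preserves the node spaces and commutes with the VEVs. It suffices to show that $X$ is scalar at each node, since connectedness then equates the scalars. This is automatic where $x_i=1$.

Suppose $x_i\ge2$ and $i$ has at least two edges within the support. Each edge gives a Hermitian operator at $i$, namely $\Phi\Phi^\dagger$ or the loop itself. Its rank is $\min(x_i,x_j)$ and its nonzero eigenvalues are simple, so the corresponding eigenvectors are eigenvectors of $X$. Generically, those from different edges are never orthogonal, and by (b) they span the space at $i$. Hence $X$ is scalar there.

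Suppose instead that $i$ has a single edge. By (b) and (c), the support is not a lone loop or a lone edge. So this edge leads to a node $j$ with $x_j\ge x_i$ and at least two edges. The map from $j$ onto $i$ is surjective, so $X$ is scalar at $i$ too. ∎

**Lemma 2.** *Let $q\in\{1,2\}$. Let $C$ and $L$ be good with $B(C,L)=\pm3$, and suppose that*
$$D=d-C-L,\qquad U=qd-2C-L$$
*are nonnegative. Assume that one of $D,U$ is good. Assume that the connected components of the other are good and, together with $C$ and $L$, linearly independent. Then a standard vacuum exists for every $N\ge q+1$.*

*Proof.* Adding a multiple of $d$ preserves goodness, because $Wd=6d$. Add one to the good member of the pair, so that
$$D=pd-C-L,\qquad U=q'd-2C-L,\qquad p+q'=N .$$
Then $3C+2L+D+U=Nd$. Use three copies of a block $C$, two copies of a block $L$, and one block for each component of $D$ and of $U$.

These vectors satisfy exactly one linear relation, and their span contains $d$. The relation involves $C$ or $L$ as well as $D$ and $U$, so the vectors are distinct. Thus (1) has a one-dimensional solution space, spanned by
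$$(y_C,\,y_L,\,y_D,\,y_U)=\left(\tfrac16,\,0,\,-\tfrac12,\,\tfrac12\right)+\tfrac{p-q'}{2N}\,(1,1,1,1).$$

Put $n=B(C,L)$. From $B(d,\cdot)=0$ we get
$$B(D,C)=B(U,C)=B(U,D)=n,\qquad B(D,L)+B(L,U)=-n+2n=n .$$
The net spectrum is therefore $n$ copies of
$$(3,2)_{1/6}+(\bar3,1)_{-2/3}+(\bar3,1)_{1/3}+(1,2)_{-1/2}+(1,1)_{1}.$$
If $n=-3$, conjugate the identification of the unbroken group. ∎

When $q=1$ we shall take $C$ to be a single node $c$. Then $D=U+c$, and linear independence holds in either of two situations:

- $U$ is connected. In this case it suffices that $C,L,d$ be independent, which follows from $B(C,L)\neq0$ and $B(d,\cdot)=0$.
- $U_c=0$, and $L$ contains another node that is absent from $U$.

From now on assume (i) and (ii). By (i), $W$ is faithful. So $Q$ is connected, and every singlet has a higher neighbor.

**Lemma 3.** *The graph $H$ is connected, unless $W$ has two distinct higher constituents whose product is a sum of singlets. In all cases $Q$ stays connected when at most three singlets are deleted.*

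*Proof.* Consider a path between higher nodes that passes through a run of singlets $\mu_1,\dots,\mu_r$. It enters from $\mu_1R$ and leaves to $\mu_rR'$, where $R,R'$ are higher constituents of $W$. The nodes $\mu_1R,\dots,\mu_rR$ form a path in $H$, so it remains to join $\mu_rR$ to $\mu_rR'$ when $R\neq R'$.

Both are adjacent to every constituent of $\mu_rRR'$. Either one such constituent is a higher node, or there are at least four distinct singlets among them. ∎

For $V=E+F$ we call the exceptional situation **flat**. In it $W'=R+R'$, and $\Gamma'$ acts on both doublets by the same sign. Faithfulness gives $\Gamma'=\{1,z\}$, with $z$ acting on $(E,F)$ as $(-1,+1)$. Hence $|\Theta|=4$, $F=\chi+\psi$ and $\chi E\ne\psi E$.

All higher nodes are then twists of $E$. Every singlet in a coset $\mu\Theta$ is adjacent to both $\mu\chi E$ and $\mu\psi E$. Adding to $H$ one edge between these doublets for each coset gives a connected graph $\hat H$.

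**Lemma 4.** *Let $V=E+F$. Deleting one node not fixed by $\Delta$ does not disconnect $H$ in the nonflat case, or $\hat H$ in the flat case.*

*Proof.* Multiplication by $\Delta$ is an automorphism of the graph. Let $o$ be the deleted node and $y$ a neighbor. If $y$ lies in the $\Delta$-orbit of $o$, it is joined to $\Delta o$ along that orbit. Otherwise use the path $y,\ \Delta y,\ \Delta o$. ∎

## VI. Spontaneous Symmetry Breaking

Since $\Gamma$ is nonabelian, $V$ has a higher constituent. If all its higher constituents are self-dual, then (ii) puts $V$ in family ($\alpha$). Otherwise $V$ contains a complex doublet, triplet or quartet.

After an example, Parts B–D apply Lemma 2 with $q=1$ to these three cases. Part E applies it with $q=2$ to ($\alpha$) and ($\beta$). We write $f=(V-V^*)C$ and $f(x)=B(C,x)$.

### A. A model at order 16

Let $\Gamma$ be the Pauli group, generated by
$$\sigma_1\oplus{\rm diag}(-1,1),\qquad\sigma_2\oplus{\rm diag}(-1,1),\qquad\sigma_3\oplus{\rm diag}(1,-1).$$
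This is the nonsupersymmetric embedding ${\bf 4}=(1_2,1_5,2_1)$ of the group 16/8 in [3]. Here $W=2\Delta+E+E^*$, and the eight singlets form the two cosets $\Theta$ and $\Delta\Theta$.

For $N=2$ the gauge group is $SU(4)_E\times SU(4)_{E^*}\times SU(2)^8$. Apart from self-conjugate fields, the fermions charged under $SU(4)_E$ are $(4,2_\mu)$ for $\mu\in\Delta\Theta$ and $(\bar4,2_\mu)$ for $\mu\in\Theta$.

Each singlet is joined to $E^*$ by a $4\times2$ scalar. Give this scalar the VEV $\binom{1_2}{0}$ for three singlets of $\Delta\Theta$, and $\binom{0}{1_2}$ for the other five singlets. The unbroken group is $SU(4)_E\times SU(2)_L\times SU(2)_R$, with fermions
$$3(4,2,1)+(4,1,2)+4(\bar4,1,2)$$
plus self-conjugate fields. These are three Pati–Salam families. The scalars joining $E$ to the five singlets transform as $(4,1,2)$, and one of them completes the breaking.

This model was rejected in [3] because no scalar directly joins the $SU(2)$ factors that must be identified. The VEVs above identify them through $SU(4)_{E^*}$.

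### B. Embeddings with a complex doublet

Let $V=E+F$ with $E$ complex, and exclude ($\beta$). Then $\Delta E\ne E$, and (ii) gives $F\ne E,E^*$. Take $C=E$, so that
$$f=(1-\Delta)(W'-\Theta-Y).\tag{6}$$
We have $f(E)=0$, and $f$ sums to zero over each $\Delta$-orbit. Hence $\Sigma'=\Sigma-E$ has $f(\Sigma')=0$.

Each $L$ below consists of $\Sigma'$ and some singlets, with a change in at most one orbit of higher nodes. Three checks are common to all cases.

- In the nonflat case, $\Sigma'$ is connected by Lemmas 3 and 4. So is $D$, if it retains all higher nodes.
- On an unchanged orbit, $D$ and $U$ have entries $d_i-1$, except that $U_E=0$. Where $d_i-1\geq2$, the two $\Delta$-edges make (b) strict.
- $L$ always contains a node absent from $U$, so independence holds.

It remains in each case to attach the singlets and examine the changed orbit.

**Case 1: $F=\lambda E^*$ for a singlet $\lambda$.** Then $\lambda^2=1$ and $W'=\lambda(\Theta+Y)$. Faithfulness gives $Y\ne0$.

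If $Y$ were a triplet, the image of $\Gamma'$ in $SO(3)$ would have even order. Then $\Gamma'$ would contain an element acting as $-1$ on $E$, and hence on $F$, contrary to (i). So $|\Theta|=2$.

The cosets $\Theta,\lambda\Theta,\Delta\Theta,\lambda\Delta\Theta$ are distinct, and $f=1$ on the four singlets in $\lambda\Theta\cup\Delta\Theta$. Add three of them to $\Sigma'$. Each is adjacent to $Y$ or $\lambda\Delta Y$. Neither of these is $E$, because $Y$ and $\lambda Y$ are self-dual.

In the remaining cases $W'$ contains no singlet. So $f$ equals $+1$ on $\Delta\Theta$, $-1$ on $\Theta$, and $0$ on all other singlets. Also $\Delta W'=EF^*$ has a constituent other than $E$. Otherwise $F^*$ would be a sum of two singlets of $\Theta$, forcing $\Delta\in\Theta$. Thus every singlet of $\Delta\Theta$ is adjacent to $\Sigma'$.

**Case 2: $|\Theta|=4$.** In the nonflat case, add three singlets of $\Delta\Theta$ to $\Sigma'$.

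In the flat case, add all of $\Delta\Theta$ and one singlet from each other coset. Then $f(L)=4-1=3$, and $L$ is connected by Lemma 4. In $D$, only the edge of $\hat H$ supplied by $\Delta\Theta$ is missing. It is bypassed by two $\Delta$-edges and the edge supplied by $\Theta$.

**Raising one node.** The following step is used in both remaining cases. Suppose that $|\Theta|\le2$, and that $\Delta^2\notin\Theta$ if $W'$ is twice a doublet. Suppose that a doublet or quartet $o$ has $k=f(o)\ge3-|\Theta|$. By (6), $k\le3$. Put
$$L=\Sigma'+o+(3-k\text{ singlets of }\Delta\Theta).$$

The orbit of $o$ is neither $\{o\}$ nor $\{o,E\}$, since $f$ sums to zero on it. So one $\Delta$-edge from $o$ ends in $L$. A second edge comes from $W'$. If $o\subset W'$, then $o$ is adjacent to $Y$, because $YE\supset E$. Otherwise $o=\Delta Y$, which is adjacent to every constituent of $\Delta W'$. Thus $L$ is good.

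If $o$ is a quartet, then $D$ and $U$ have entries 2 and 3 on its orbit, and the $\Delta$-edges make (b) strict.

If $o$ is a doublet, then $D$ loses $o$, and Lemma 4 applies. A singlet $\mu$ can have $o$ as its only higher neighbor only when $W'$ is twice a doublet. In that event $\Delta\mu$ and $\bar\Delta\mu$ lie in different cosets of $\Theta$. One of them is therefore in $D$, and it joins $\mu$ to $\Delta o$ or $\bar\Delta o$.

**Case 3: $\Theta=\{1,\epsilon\}$.** Put $K=\ker\epsilon$.

First we check the proviso of the raising step. If $W'=2X$, then $\langle EE^*,FF^*\rangle=4$. This forces $F=\chi+\psi$, with $\chi=\psi$ on the abelian group $K$. The weights of $X$ on $K$ are $\xi,\bar\xi$, and conjugation by $\Gamma\setminus K$ exchanges them.

Since $W$ is faithful, $\chi=\Delta^j\xi^l$ on $K$ for some $j,l$. Multiplying this by its conjugate under $\Gamma\setminus K$ gives $\bar\Delta=\chi^2=\Delta^{2j}$ on $K$. So $\Delta^2\in\Theta$ would imply $\Delta\in\Theta$, which is false.

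The raising step now succeeds unless $f$ vanishes on all higher nodes, that is, unless $\Delta$ fixes $W'-Y$. Assume that it does.

*Suppose $\Delta Y\ne Y$.* Then $W'=Y+R$, with $R$ a doublet fixed by $\Delta$. If $F$ were reducible, the two constituents of $W'$ would be dual, giving $R=Y$. So $F$ is irreducible. From $\langle EE^*,FF^*\rangle=2$ and $\det Y=\epsilon$ we get $\epsilon F=F$.

On $K$ write $E=\theta+\theta'$ and $F=\phi+\phi'$, and put $\tau=\theta/\theta'$. Then $Y$ has weights $\tau^{\pm1}$, so after relabeling $\theta\phi=\tau^{\pm1}$. The upper sign gives $F=E^*$. With the lower sign, $R$ has weights $\tau^{\pm2}$. Since $\Delta R=R$ and $\Delta\notin\Theta$, it follows that $\theta\theta'=\tau^4=\tau^{-4}\ne1$.

Thus $\tau$ has order 8 and $\theta^2=\tau^5$, so $\theta$ has order 16. An element with $\theta=-1$ has $\tau=1$, and acts as $-1$ on $V$. This contradicts (i).

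*Suppose $\Delta Y=Y$.* Then $\Delta W'=W'$. The real doublet $Y$ is fixed by $1,\epsilon,\Delta,\Delta\epsilon$, so its image is $D_4$. This is also the projective image of $E$, and $\Delta$ is one of its characters. The scalars in $E(\Gamma)$ are therefore $\pm1$.

An element $\gamma$ of projective order 4 has $\Delta(\gamma)=-1$. Its eigenvalues on $E$ are $\zeta,\zeta^3$, with $\zeta$ a primitive eighth root of unity. Hence $E(\Gamma)=SD_{16}$. From $\Delta W'=W'$ we get ${\rm tr}\,F(\gamma)=0$ for every such $\gamma$, so $\gamma^4$ acts as $(-1,+1)$.

If $F=\chi+\psi$, apply the trace condition to $\gamma$ and $\gamma n$ with $n\in\ker E$. This gives $F(n)=\pm1$, and (i) forces $n=1$. Then $\chi,\psi$ are real characters of $SD_{16}$, which is the excluded case ($\beta$).

So $F$ is irreducible, and it is complex because ($\beta$) is excluded. Repeat Part B with $E$ and $F$ exchanged. The argument cannot reach this point again, since $\Gamma$ would then also contain $(+1,-1)$ and hence $-1$.

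**Case 4: $|\Theta|=1$.** If $F$ is irreducible, then $W'$ is an irreducible quartet. Otherwise we would have $FF^*=EE^*$, and $F$ would be a twist of $E^*$ as in Case 1.

*Suppose $\Delta Y\ne Y$.* Take $L=\Sigma'+2\Delta Y+\Delta$. The entry 3 at $\Delta Y$ is supported by two $\Delta$-edges and an edge to a constituent of $\Delta W'$. The vector $D$ loses only this triplet, which is adjacent to no singlet, so Lemma 4 applies.

Any other triplet $i=\nu Y$ in the orbit has entry 2 in $D$ and $U$. If $W'$ is a quartet, $i$ is adjacent to $\nu W'$, which has entry 3. If $F=\chi+\psi$, then $iW'$ consists of twists of constituents of $YE$. These are doublets or quartets, since $YE$ contains $E$ and no singlet. Now $iW'$ has dimension 12 and contains $E$ at most twice, so it contributes at least 4 to $(WU)_i$. In both cases (b) is strict.

*Suppose $\Delta Y=Y$.* Taking determinants shows that $\Delta$ has order 3. So the orbits of singlets, doublets and quartets are triangles. There are three possibilities.

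- $W'$ is a quartet. Take $L=\Sigma'+2W'+\Delta$. The entry 3 is supported by two $\Delta$-edges and the edge to $Y$. On this triangle $D$ and $U$ have entries $1,3,3$, so (b) is strict.
- $W'=2X$. Use the raising step with $o=X$ and $k=2$.
- $W'=X+X^*$, with $X\ne X^*$ twists of $E$. This is treated next.

Label $X$ so that $X^*\ne\bar\Delta X$. Then $f(X)=1$, and one node $o$ of its triangle has $f(o)=-1$. Take
$$L=\Sigma'+X-o+\Delta+\bar\Delta .$$

Since $EY=E+\Delta E+\bar\Delta E$, all higher nodes are twists of $E$ or $Y$. The three doublets of a triangle have the same two edges to triplets. These edges give (b) at $X$ in $L$, and give it strictly at $o$ in $D$ and $U$. They also keep the higher nodes of $L$ and of $D$ connected, because each triangle retains a node.

The singlets $\Delta,\bar\Delta$ are adjacent, and one of their neighbors $\Delta X^*,\bar\Delta X^*$ lies in $L$. Every singlet has two distinct doublet neighbors, and $D$ lacks only the doublet $X$. This completes Part B.

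### C. Embeddings with a complex triplet

Let $V=T+\bar\Delta$, where now $\Delta=\det T$. Put $S=\bar\Delta T$, so that $W=S+S^*$ and $S^*=\Lambda^2T$. Take $C=T$. Then
$$f=T^2+S-\Delta T-TT^* .$$

The center $Z$ is cyclic, and its order $m$ is odd by (i). It grades the nodes modulo $m$. The representations $T^2$, $S^*$, $S$, $\Delta T$, $TT^*$ have degrees $2,2,-2,4,0$. So for $m\ge3$, the degree-zero part of $f$ is $-TT^*$, and $f(S^*)=\langle T^2,S^*\rangle$.

The Appendix lists the nine possible forms of $TT^*$ and $T^2$. In rows 1, 2, 4, 5 and 7 the group $\Gamma/Z$ has no complex triplet, so $m\ge3$ there.

**Rows 1–5 with $m\ge3$.** The node $S^*$ is adjacent to every constituent of $TT^*=SS^*$. Let $L$ consist of $S^*$ and the following nodes, each taken once:

- none, in row 1;
- the four doublets, in row 4;
- all distinct constituents of $TT^*$, in rows 2, 3 and 5.

Then $f(L)=3$ in row 1, $f(L)=2-5$ in rows 2 and 3, and $f(L)=1-4$ in rows 4 and 5.

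The vectors $D$ and $U$ lack at most three singlets, so they are connected. On all other nodes $U_j\ge d_j/3$. Singlets are adjacent only to triplets, by at most two edges each. Hence $(WU)_i\ge4$ at a triplet and $(WU)_i\ge2d_i$ at any other higher node. Both $D$ and $U$ are good.

**Row 3 with $m=1$.** An element of order three modulo the diagonal subgroup $K$ fixes no nontrivial element of $K$. Hence $\Gamma'=K$, there are only three singlets, and they fix $T$. So $W=T+T^*$, and all higher nodes are triplets.

Let $L$ be $T$ plus the three singlets, so that $f(L)=-3$. Then $U$ has entry 3 on every triplet except $T$, and $D=U+T$ is connected by Lemma 3.

The number of edges from $i$ to $T$ is $\langle i,T^2+TT^*\rangle$. For $i=T^*$ this is at most three of its five edges to triplets. For any other $i\neq T$ it is at most two of six. So $(WU)_i\ge6$, and (b) is strict.

**Rows 6–9.** Here $H$ is connected, and the table gives $f(\Sigma)=1,0,1,1$ respectively. The trivial singlet has $f=-1$. So does each constituent of $TT^*$ of dimension at least four; in row 7 this follows from the grading. Take
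$$L=\Sigma+1+\begin{cases}3\cdot{\bf 6}&\text{row 6,}\\ 2\cdot{\bf 5}&\text{row 7,}\\ 2\cdot{\bf 4}+{\bf 4}'&\text{row 8,}\\ 3\cdot{\bf 8}&\text{row 9,}\end{cases}$$
where the bold symbols denote those constituents of $TT^*$. In each case $f(L)=-3$.

For a raised node $o$, the product $oS$ properly contains $S$, and $oS^*$ properly contains $S^*$. So $o$ has at least four edges, all to higher nodes, and $L$ is good.

Now $D$ lacks only the trivial singlet. The vector $U$ vanishes at $1$ and $T$, and satisfies $U_j\ge d_j/4$ elsewhere. Both $T^2$ and $TT^*$ are multiplicity free, so a node has at most two edges to $T$. It also has at most two edges to $1$. For $d_i\ge3$ and $i\ne T$ this gives
$$(WU)_i\ge\tfrac14(6d_i-8)>d_i-1\ge U_i .$$
Lemma 2 therefore applies.

### D. Embeddings with a complex quartet

Let $V$ be irreducible. By (i) the center is trivial. We first show that $V$ is monomial.

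If $\Gamma$ is primitive, a minimal normal subgroup is a product of nonabelian simple groups. These have no faithful doublets, so the subgroup is simple and irreducible. By Blichfeldt's list [8], the only such subgroup of $SU(4)$ is $A_5$. Then $\Gamma$ is $A_5$ or $S_5$, and $V$ is real, contrary to (ii).

If $\Gamma$ exchanges two planes, let $\Gamma_0$ be the subgroup preserving them. Then $\Gamma_0'\subset SU(2)\times SU(2)$. An involution in $\Gamma_0'$ would be $-1$, or would give $-1$ when multiplied by a conjugate. So $\Gamma_0'$ has odd order. It acts on each plane as a nonscalar cyclic group, and $\Gamma$ permutes the resulting four lines.

Thus $V$ is monomial. Let $K$ be the diagonal subgroup and $P=\Gamma/K\subset S_4$. A unimodular monomial matrix over a 4-cycle has fourth power $-1$. So $P=Z_2\times Z_2$ or $A_4$. Also $|K|$ is odd. Otherwise $Z_2\times Z_2$ would fix an involution of $K$, which would have to be $-1$.

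Write the weights of $V$ additively as $a_1,\dots,a_4$, and put $u=a_1+a_2$, $v=a_1+a_3$, $w=a_1+a_4$. The group $Z_2\times Z_2$ acts on $u,v,w$ by even sign changes. As $|K|$ is odd, the character group of $K$ is $\langle u\rangle\times\langle v\rangle\times\langle w\rangle$.

None of $u,v,w$ vanishes. For $P=Z_2\times Z_2$, a vanishing one would make $V$ self-dual. For $P=A_4$, it would make $K$ trivial.

Take $C=V$, so that $f=V^2-VV^*$. The weight $u+v$ has trivial stabilizer in $P$. It occurs once in $VV^*$ and not in $V^2$. So the unique node $J$ containing it has $f(J)=-1$.

The weight $u$ has a stabilizer of order two, and lies in two nodes $R_u,R_u'$. These are generated by $e_1\wedge e_2$ and $e_1e_2$ in $V^2$, and both have $f=1$. Define $R_v,R_v'$ in the same way, and take
$$L=J+R_u+R_u'+R_v+R_v',\qquad f(L)=3 .$$

Counting the weight $u+v$ in $WR$ gives the number of edges from each of these nodes $R$ to $J$. For $P=Z_2\times Z_2$ there are four distinct doublets, with one edge each. For $P=A_4$ they coincide in pairs, giving two sextets with entry 2 and two edges each. Hence $L$ is good.

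Finally $U\ge d/2$, so $WU\ge3d$, and $D$ and $U$ are good.

### E. The exceptional families for $N\ge3$

We use $q=2$, so that $U=L+2D$. In both families $C$ and $L$ each contain a singlet that belongs to no other member of $\{C,L,D\}$. This gives linear independence.

**Family ($\alpha$).** Here $\psi=\Delta\bar\chi$ and $V-V^*=(1-\Delta)(\chi-\bar\chi)$. By (ii), $\chi^2\ne1,\Delta$. Exchanging $\chi$ and $\psi$ if necessary, assume that $\chi^3\ne1$. Take $C=\Sigma+1+\chi$. Then
$$f=(1-\Delta)(\chi+\chi^2-\bar\chi-1).$$

Let $L$ be $\Sigma$ plus the distinct singlets among $\chi^2,\ \Delta\bar\chi,\ \Delta$. If $\chi^3\ne\Delta$, each of the three has $f=1$. If $\chi^3=\Delta$, the first two coincide and have $f=2$. Either way $f(L)=3$.

In the nonflat case $C$ and $L$ are connected. The vector $D$ is a sum of distinct singlets. Each has entry 2 in $U$ and two edges to doublets, whose entries are 1. So $U$ is good.

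In the flat case the coset edges of $\hat H$ are steps by $\chi^2$. Since $\hat H$ is connected, they form a cycle of odd length at least three. Each coset of $\Theta$ consists of two pairs $\{\mu,\Delta\mu\}$, and a whole pair lies in the kernel of $B$.

Add one unused pair to $L$ in each coset that $L$ misses, and one to $C$ in each coset that $C$ misses. This is always possible, except perhaps for $C$ in the single coset $\bar\chi\Theta=\chi^2\Theta$. A cycle with one edge missing is connected, so the preceding argument applies.

**Family ($\beta$).** Take
$$C=\Sigma-E^*+\Delta,\qquad L=\Sigma-E+E^*+\Delta\epsilon .$$
By (5), $B(C,L)=1+2=3$. The higher neighbors $\mu W'$ of a singlet $\mu$ form a representation fixed by $\Delta$. So $C$ and $L$ are connected, by Lemmas 3 and 4.

The entry 2 of $L$ at $E^*$ satisfies (b). Indeed $E^*W'=F(1+\epsilon+Y)$ contains $F+\epsilon F$ when $F$ is irreducible, and $2Y$ otherwise.

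Nodes fixed by $\Delta$ carry two loops, which make (b) strict for them. All other entries of $D$ are at most 1. The vector $U$ contains every higher node. Its remaining entries 2 are at $E$ and $E^*$, which share a double edge, and at $1$ and $\epsilon$, whose higher neighbors contribute at least 2. So $U$ is good.

This proves the Theorem. ∎

### F. Orders $g\le31$

We use the character tables and labels of Thomas and Wood [10], as in [3].

Below order 16 all higher nodes are self-dual. Condition (ii) then requires two distinct complex singlets that are not conjugate, and no such group has them. Together with Part A, this shows that the minimal order is 16.

For $N=2$, the Theorem requires $V$ to contain a complex higher node. The only quartet with $g\le31$ is real. Complex triplets occur at orders 21 and 27, where (i) and (ii) hold automatically. The triplets of $Z_7\rtimes Z_3$ and $\Delta(27)$ are unimodular, so these two groups give only supersymmetric models. The triplets of $Z_9\rtimes Z_3$ are not unimodular, so it gives a nonsupersymmetric model.

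Complex doublets occur for twelve groups, and are faithful because their images have order at least 16. One of these groups is $SD_{16}=16/13$, all of whose embeddings violate (ii) or (iii).

For each of the other eleven, take $V=E+\chi+\bar\Delta\bar\chi$. Choose $\chi\ne1,\bar\Delta$ to be trivial on the element acting as $-1$ on $E$, if there is one. The Theorem then gives a nonsupersymmetric standard vacuum. Such a $\chi$ exists when at least three singlets are trivial on that element. The last column shows that this always happens.

| $g$ | Group | Label | Singlets available |
|---|---|---|---|
| 16 | Pauli group | 16/8 | 8 |
| 16 | modular group $Z_8\rtimes Z_2$ | 16/11 | 8 |
| 18 | $D_3\times Z_3$ | 18/3 | 6 |
| 24 | $D_4\times Z_3$ | 24/7 | 12 |
| 24 | $Q_8\times Z_3$ (quaternion) | 24/8 | 12 |
| 24 | $D_3\times Z_4$ | 24/9 | 4 |
| 24 | $SL_2(F_3)$ | 24/13 | 3 |
| 24 | $Z_3\rtimes Z_8$ | 24/14 | 4 |
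| 24 | $Z_3\rtimes D_4$ | 24/15 | 4 |
| 27 | $Z_9\rtimes Z_3$ | | (triplet embedding) |
| 30 | $D_5\times Z_3$ | 30/2 | 6 |
| 30 | $D_3\times Z_5$ | 30/3 | 10 |

This proves the Corollary. ∎

## VII. Summary

For nonabelian orbifolds with $N\geq2$, the existence of a three-family standard vacuum can be read directly from the embedding. The obstructions are the element $-1$, the parity of ${\bf 4}-{\bf 4}^*$, and, at $N=2$ only, the families ($\alpha$) and ($\beta$). In every other case the prescribed scalars suffice, with no extra unbroken $U(1)$.

In particular, $D_4\times Z_3$ is neither unique nor minimal. Singling out one model requires dynamical input, such as a scalar potential or masses for the vectorlike fermions. The order-16 model of Section VI A is a simple place to study these questions.

## Appendix: Products of Triplets

Let $T$ be a faithful irreducible triplet, with $S^*=\Lambda^2T$. In the table, $K$ is the diagonal subgroup when $T$ is monomial. Unnamed triplets in the last column differ from $S^*$.

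| Row | $\Gamma/Z$ | $TT^*$ | $T^2$ |
|---|---|---|---|
| 1 | $Z_3^2$ | nine singlets | $3S^*$ |
| 2 | $A_4$ | three singlets $+\,2\cdot{\bf 3}$ | $2S^*+$ three singlets |
| 3 | other, $\Gamma/K=Z_3$ | three singlets $+\,{\bf 3}+{\bf 3}'$ | $2S^*+{\bf 3}$ |
| 4 | $Z_3^2\rtimes Z_2$ | $1+$ four distinct doublets | $S^*+2\cdot{\bf 3}$ |
| 5 | $S_4$ | $1+{\bf 2}+{\bf 3}+{\bf 3}'$ | $S^*+{\bf 3}+{\bf 2}+{\bf 1}$ |
| 6 | other, $\Gamma/K=S_3$ | $1+{\bf 2}+{\bf 6}$ | $S^*+{\bf 3}+{\bf 3}'$ |
| 7 | $A_5$ | $1+{\bf 3}+{\bf 5}$ | $S^*+{\bf 5}+{\bf 1}$ |
| 8 | $Z_3^2\rtimes Z_4$ | $1+{\bf 4}+{\bf 4}'$ | $S^*+{\bf 3}+{\bf 3}'$ |
| 9 | other primitive | $1+{\bf 8}$ | $S^*+{\bf 6}$ |

Rows 1–6 follow by induction from $K$. Let $a_1,a_2,a_3$ be the weights of $T$. In $TT^*$, the diagonal matrices span the permutation representation of $\Gamma/K$, and the off-diagonal ones have weights $a_j-a_k$. These six weights are distinct unless they have order two (rows 2 and 5) or are invariant under the cyclic permutation (rows 1 and 4).

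In $T^2$, the vectors $e_j\wedge e_k$ span $S^*$. The vectors $e_je_k$ with $j\neq k$ span $S^*$ when $\Gamma/K=Z_3$, and its twist by the sign character when $\Gamma/K=S_3$. The squares $e_j^2$ span a third three-dimensional representation. It is reducible exactly in rows 2 and 5, and isomorphic to the second exactly in rows 1 and 4.

The primitive projective groups in dimension three are $A_5$, $PSL_2(7)$, $A_6$, and the Hessian groups of orders 36, 72 and 216 [8]. Rows 7–9 are read from their character tables.
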